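\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\EI}{\mathbb{E}_{\mathcal I}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title{Rigidity and universality of the GAF under the heat flow}
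\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hall, Ho, Jalowy, and Kabluchko showed that the rescaled heat flow preserves the law of the Gaussian analytic function (GAF). We prove a converse. Every stationary random entire function of finite variance with this invariance is a random multiple of a GAF plus a function of polynomial complexity. If all linear statistics have moments of all orders, the second term vanishes. Random theta functions show that this condition cannot be dropped.

We then show that, under the same moment condition, the heat flow drives every stationary isotropic random entire function to a multiple of the GAF. No mixing or entropy assumption is needed. Both results come from a structure theorem for stationary solutions of the free Schr\"odinger equation.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper asks to what extent the heat flow singles out the plane \emph{Gaussian analytic function} (GAF)
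\[
G(z)=\sum_{n\ge0}g_n\frac{z^n}{\sqrt{n!}},
\]
where the $g_n$ are independent standard complex Gaussians. The law of $G$ is preserved by rotations and by the operators
\[
(T_aF)(z)=e^{-|a|^2/2+\bar az}F(z-a),\qquad a\in\C.
\]
Hall, Ho, Jalowy, and Kabluchko \cite[Theorem 1.1]{HHJK} found that it is also preserved by the rescaled heat flow
\[
(V_\tau F)(z)=(1-|\tau|^2)^{1/4}e^{\bar\tau z^2/2}\big(e^{-\tau D^2/2}F\big)\big(z\sqrt{1-|\tau|^2}\big),\qquad |\tau|<1,
\]
where $D=d/dz$. We study two questions that this raises: which other laws are invariant, and which laws flow to the GAF.

\subsection{Uniqueness of the invariant law}

\begin{definition}
A random entire function $F(z)=\sum_n\xi_nz^n/\sqrt{n!}$ with $\E|F(0)|^2=1$ is \emph{stationary} if $T_aF\overset{d}{=}F$ for all $a\in\C$. It is then called \emph{isotropic} if $F(e^{i\theta}\,\cdot)\overset{d}{=}F$ for all $\theta\in\R$, and \emph{heat invariant} if $V_\tau F\overset{d}{=}F$ for all $|\tau|<1$.
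\end{definition}

For stationary $F$, the $\xi_n$ are orthonormal and $V_\tau F$ is well defined; see Section~\ref{sec:dict}. The ergodic theorem gives a random variable $\sigma\ge0$ with
\[
\sigma^2=\lim_{R\to\infty}\frac1{\pi R^2}\int_{|z|\le R}|F(z)|^2e^{-|z|^2}\,dz .
\]
Almost surely, $\sigma=0$ only if $F\equiv0$, and $\sigma=1$ in the ergodic case. Our moment condition is
\begin{equation}\tag{M}\label{M}
\E\Big|\sum_nc_n\xi_n\Big|^p<\infty\qquad\text{for all }(c_n)\in\ell^2\text{ and all }p<\infty .
\end{equation}

\begin{theorem}\label{thm:unique}
If $F$ is stationary, heat invariant, and satisfies \eqref{M}, then $F\overset{d}{=}\sigma G$, where $G$ is a GAF independent of $\sigma$.
\end{theorem}

Some moment condition is needed.

\begin{example}\label{ex:theta}
The Dirac comb $\sum_{n\in\mathbb Z}\delta_{n\sqrt{2\pi}}$ is fixed by translation and modulation by $\sqrt{2\pi}$, by the Fourier transform, and by multiplication by $e^{ix^2}$. These symmetries generate a lattice in $SL(2;\R)\ltimes\R^2$. Hence the orbit of the comb under translations, modulations and metaplectic operators carries an invariant probability measure. Its Segal--Bargmann transform is a random Jacobi theta function times the exponential of a quadratic polynomial. The mean square over a period cell is constant, by Parseval's identity. After normalization, we get a stationary, heat invariant function whose zeros form a random affine lattice.

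This law appears as the limit of quadratic Weyl sums and has power tails; see \cite{CM}, and \cite{GMO} for higher genus.
\end{example}

\subsection{Convergence to the GAF}

Theorem~\ref{thm:unique} is a special case of the following result. We write $\mathcal Z(F)$ for the zero set of $F$.

\begin{theorem}\label{thm:conv}
Let $F$ be stationary and isotropic, and assume \eqref{M}. Then, as $|\tau|\to1$,
\[
V_\tau F\longrightarrow\sigma G
\]
in distribution for locally uniform convergence, with $G$ independent of $\sigma$. In particular, if $F\not\equiv0$ almost surely, then
\[
\frac{\mathcal Z(e^{-\tau D^2/2}F)}{\sqrt{1-|\tau|^2}}\overset{d}{\longrightarrow}\mathcal Z(G).
\]
\end{theorem}

For example, start from $\sum_\lambda\epsilon_\lambda T_\lambda1$, where $\lambda$ runs over $\sqrt{2\pi}(\mathbb Z+i\mathbb Z)$, and randomize the position, orientation and phase. The theorem applies whenever $(\epsilon_\lambda)$ is a nonzero stationary array satisfying an upper Khintchine inequality in every $L^p$. Nothing else is required of its dependence structure.

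\subsection{Invariant laws of finite variance}

Without \eqref{M}, we can still say that any non-Gaussian part is described in a disk of radius $R$ by $O(\log R)$ bits. The GAF requires of order $R^2$ bits.

\begin{definition}\label{def:plane}
A random entire function $F_0$ has \emph{polynomial complexity} if for every $\eps>0$ there is a $C$ with the following property. For all large $R$, there is a deterministic family $\mathcal F_R$ of at most $R^C$ entire functions such that
\[
\E\min_{f\in\mathcal F_R}\frac1{\pi R^2}\int_{|z|\le R}|F_0(z)-f(z)|^2e^{-|z|^2}\,dz\le\eps .
\]
\end{definition}

\begin{theorem}\label{thm:struct}
Let $F$ be stationary and heat invariant. Then, on a possibly larger probability space,
\[
F=F_0+sG,
\]
where $s\ge0$ is random, $G$ is a GAF independent of $(F_0,s)$, and $F_0$ has polynomial complexity. The law of $F_0$ is preserved by all $T_a$ and all $V_\tau$.
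\end{theorem}

\begin{remark}
We expect that $F_0$ is always built from theta functions, possibly of higher genus. We do not prove this.
\end{remark}

\subsection{Connection to the Schr\"odinger equation}

A heat invariant function gives a space-time stationary solution of the free Schr\"odinger equation, that is, a stationary field with spectrum on a parabola. Our main technical result, Theorem~\ref{thm:core}, splits such a field into a Gaussian part and a part of polynomial complexity.

The closest earlier results are of two kinds. The theorem of Foia\c s and Str\u atil\u a \cite{FS} states that an ergodic process with continuous spectrum on a Kronecker set is Gaussian. Parreau \cite{Par} extended it to independent Helson sets. A parabola has many additive relations, and Example~\ref{ex:theta} shows that they matter. Central limit theorems for Fourier transforms of stationary processes were proved by Peligrad and Wu \cite{PW} under regularity, and by Bj\"orklund \cite{Bj} under completely positive entropy. Those hypotheses exclude systems of zero entropy, which we must allow. Recent work on the heat flow of polynomials, such as \cite{As,Ja}, concerns the global distribution of the zeros.

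The proof has three steps. If a field is not Gaussian, we maximize its deviation from the Gaussian characteristic function and obtain an approximate solution of a nonlinear equation. The linearization of this equation is coercive up to a Hilbert--Schmidt term. It follows that extending the solution to a slightly larger disk costs only a bounded number of bits.

Several ingredients are borrowed. We use the bilinear estimate and Whitney decomposition of restriction theory \cite{TVV}, and the div--curl lemma \cite{Mu} in the manner of the bilinear virial identities of \cite{PV}. The idea of exploiting a gradient of low complexity comes from \cite{CD,El}. Polynomial complexity is a form of the slow entropy of \cite{KT}.

\section{Stationary entire functions as random distributions}\label{sec:dict}

Let $F$ be stationary. The commutators of the $T_a$ are constant phases, so these also preserve the law of $F$. Polarizing $\E|F(z)|^2=e^{|z|^2}$ gives $\E F(z)\overline{F(w)}=e^{z\bar w}$. Thus the $\xi_n$ are orthonormal, and $\xi_n=O(n)$ almost surely. In particular $V_\tau F$ exists for $|\tau|<1$ and can be computed term by term \cite[Theorem 2.2]{HHJK}.

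Let $h_n$ be the Hermite functions. Then $X=\sum_n\xi_nh_n$ is a random tempered distribution whose Segal--Bargmann transform is $F$. The map $\phi\mapsto X(\phi)$ extends to a linear isometry $L^2(\R)\to L^2(\PP)$, and
\[
e^{-|z|^2/2}F(z)=X(k_z),\qquad k_z(x)=\pi^{-1/4}e^{-|z|^2/2-z^2/2+\sqrt2zx-x^2/2}.
\]
The packet $k_z$ has center $\sqrt2\re z$ and frequency $\sqrt2\im z$. The GAF corresponds to complex white noise. By the closed graph theorem, \eqref{M} is equivalent to
\begin{equation}\label{eq:Lp}
\|X(\phi)\|_p\le C_p\|\phi\|_2\qquad\text{for all }p<\infty.
\end{equation}

We use the following correspondences, valid up to constant phases; see \cite[Section 4 and Appendix A]{HHJK} and \cite[Chapter 4]{Fo}.
\begin{itemize}
\item The $T_a$ act on $X$ by translations and modulations.
\item Rotations act by $\exp\{i\alpha(x^2-\partial_x^2)\}$, $\alpha\in\R$.
\item For real $\tau$, $V_\tau$ acts by a dilation $D_s\phi(x)=s^{-1/2}\phi(x/s)$. Here $s$ tends to $0$ and $\infty$ at the two ends of $(-1,1)$. Every $V_\tau$ is conjugate to both $V_{|\tau|}$ and $V_{-|\tau|}$ by rotations.
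\end{itemize}
The $V_\tau$ represent the positive definite matrices in $SL(2;\R)$, and these generate the group. So a heat invariant function is isotropic, and the law of $X$ is then also preserved by multiplication by $e^{itx^2}$.

\section{Stationary solutions of the Schr\"odinger equation}

\subsection{The main result}

Let $(S_\zeta)$, $\zeta=(y,t)\in\R^2$, be a measure preserving action on a standard probability space $(\Omega,\PP)$. Write $Y(\zeta)=Y\circ S_\zeta$, and let $\EI$ be conditional expectation on the invariant $\sigma$-field $\cI$. A \emph{component} means an ergodic component. Let $\Delta_r$ be the disk of radius $r$ about $0$, and let $\Av_r$ denote the average over $\zeta\in\Delta_r$. Norms without a subscript are those of $L^2(\PP)$.

Fix a compact interval $I$ and put $\gamma(x)=(x,x^2)$. Let $\cH\subset L^2(\PP)$ be the space of all $Y$ such that, in almost every component,
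\[
\E\,Y(\zeta)\overline Y=\int_Ie^{i\zeta\cdot\gamma(x)}\,d\mu_Y(x)\quad\text{with $\mu_Y$ absolutely continuous.}
\]
The paths of such a $Y$ are smooth and solve $\partial_tY=-i\partial_y^2Y$. Let $\Pi$ be the orthogonal projection onto $\cH$. It acts separately in each component, and there the spectral measure of $Y-\Pi Y$ is singular to arc length on $\gamma(I)$. For bounded Borel $\psi$ on $I$, let $Y_\psi$ be the image of $Y\in\cH$ under the spectral multiplier $\psi$. We write $Y_A$ when $\psi=1_A$.

For $Y\in L^2(\PP)$ and a finite partition $\cA$ of $\Omega$, set
\[
q_{R,\cA}(Y)^2=\E\Av_R\big|Y(\zeta)-\E[Y(\zeta)\mid\cA]\big|^2 .
\]
We say that $Y$ has \emph{polynomial complexity} if for each $\eps>0$ there is a $C$ such that, for all large $R$, some $\cA$ with at most $R^C$ cells has $q_{R,\cA}(Y)\le\eps$. The elements of $\cH$ with this property form a closed subspace $\cP$. Put $\cG=\cH\ominus\cP$.

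\begin{theorem}\label{thm:core}
We have the following results.
\begin{enumerate}
\item Given $\cI$, the elements of $\cG$ are jointly centered circular complex Gaussian, and independent of the elements of $\cP$.
\item The space $\cG$ is orthogonal to every $Y\in L^2(\PP)$ of polynomial complexity.
\item If $W\in\cH$ and $\|W_\psi\|_p\le C_p\|\psi\|_{L^2(I)}$ for all $p<\infty$ and all bounded $\psi$, then $W\in\cG$.
\end{enumerate}
\end{theorem}

\subsection{Fourth moments}

We use dyadic subintervals of $I$. Two intervals of the same generation are \emph{neighbors}, written $A\sim B$, if they are equal or adjacent. Otherwise they are \emph{separated}. Constants may depend on $I$.

For each dyadic $A$, take a smooth $0\le\chi_A\le1$ that equals $1$ on $A$ and is supported within distance $|A|/4$ of $A$. For $Y\in\cH$,
\begin{equation}\label{eq:repr}
\begin{gathered}
Y_A(y,t)=\int K_A(y-y',t)\,Y_A(y',0)\,dy',\\
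K_A(\zeta)=\frac1{2\pi}\int\chi_A(x)e^{i\zeta\cdot\gamma(x)}\,dx .
\end{gathered}
\end{equation}
The kernel decays rapidly in $y$ outside a cone $|y|\le C|t|$. By Birkhoff's theorem,
\[
M_A=\sup_{r\ge1}\frac1r\int_{-r}^r|Y_A(y,0)|^2\,dy
\]
is finite almost surely. Restricting the integral in \eqref{eq:repr} to $|y'|\le C_Ir$, for a large enough $C_I$, gives a solution $Y_A^r$ with square integrable data. It has frequencies in the support of $\chi_A$, and for $r\ge1$,
\begin{equation}\label{eq:trunc}
\begin{gathered}
\|Y_A^r(\cdot,0)\|_{L^2(\R)}\le\|Y_A(\cdot,0)\|_{L^2[-C_Ir,C_Ir]},\\
\sup_{\Delta_r}|Y_A-Y_A^r|\le C_AM_A^{1/2}/r .
\end{gathered}
\end{equation}

Let $A,B$ be separated. Let $\varphi,\psi$ be solutions with square integrable data and frequencies in the supports of $\chi_A,\chi_B$. On the product of these supports, the maps $(x,x')\mapsto\gamma(x)\pm\gamma(x')$ are injective, with Jacobian $2|x-x'|\ge|A|$. By Plancherel's theorem, the forms $\int a\varphi\psi\,d\zeta$ and $\int a\varphi\bar\psi\,d\zeta$, viewed as forms in the initial data, satisfy
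\begin{equation}\label{eq:HS}
\|\cdot\|_{\mathrm{HS}}\le C|A|^{-1/2}\|a\|_{L^2(\R^2)} .
\end{equation}
In particular, $\|\varphi\psi\|_{L^2(\R^2)}\le C|A|^{-1/2}\|\varphi(\cdot,0)\|_2\|\psi(\cdot,0)\|_2$.

\begin{lemma}\label{lem:four}
Suppose the action is ergodic, and let $V,V'\in\cH$.
\begin{enumerate}
\item We have $\|V\|_4\le C_0\|V\|$ with an absolute constant $C_0$.
\item If $A,B$ run over generation $n$, then as $n\to\infty$,
\[
\sum_{A\sim B}V_A\overline{V_B}\to\|V\|^2,\qquad\sum_{A\sim B}V_AV_B\to0\qquad\text{in }L^2(\PP).
\]
\item If $A,B$ are separated, then $V_A\overline{V'_A}$ and $V_B\overline{V'_B}$ are uncorrelated.
\end{enumerate}
\end{lemma}

\begin{proof}
Call $(A,B)$ a Whitney pair if $A,B$ are separated and their parents are neighbors. We claim that for such a pair,
\begin{equation}\label{eq:whitney}
\|V_AV_B\|\le C\|V_A\|\|V_B\|
\end{equation}
with an absolute constant. The Galilean and scaling symmetries of the equation change $|V_A|$ and $|V_B|$ only by a linear substitution in $\zeta$. We may therefore take $A,B$ to be unit intervals in $[-2,2]$. By \eqref{eq:trunc} and \eqref{eq:HS}, almost surely,
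\[
(\Av_r|V_AV_B|^2)^{1/2}\le\frac Cr\|V_A(\cdot,0)\|_{L^2[-Cr,Cr]}\|V_B(\cdot,0)\|_{L^2[-Cr,Cr]}+o(1).
\]
The left side tends to $\|V_AV_B\|\in[0,\infty]$ by the ergodic theorem. The first term on the right has expectation at most $C\|V_A\|\|V_B\|$. Fatou's lemma gives \eqref{eq:whitney}.

Let $\Sigma_n$ be the first sum in (2). Then $\Sigma_0=|V|^2$, and $\Sigma_n-\Sigma_{n+1}$ is the sum of $V_A\overline{V_B}$ over the Whitney pairs of generation $n+1$. Each such product has spectrum in the closure of $\gamma(A)-\gamma(B)$. These sets have bounded overlap, because $\gamma(x)-\gamma(x')$ determines $(x,x')$ when $x\ne x'$. By \eqref{eq:whitney}, $|V|^2-\Sigma_n$ therefore converges in $L^2$ to a limit of norm at most $C\|V\|^2$.

The paths of $\Sigma_n$ have Fourier transform supported in a disk of radius $C2^{-n}$. So the paths of the $L^1$-limit of $\Sigma_n$ are polynomials. By stationarity and ergodicity, this limit is the constant $\E\Sigma_n=\|V\|^2$. This proves (1) and the first half of (2).

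The terms of the second sum have $y$-frequencies in the sets $A+B$, which have bounded overlap. Its squared norm is thus at most
\[
C\sum_A\|V_A\|_4^4\le C\|V\|^2\max_A\|V_A\|^2\to0 .
\]
For (3), note that $\gamma(x)-\gamma(x')=(x-x')(1,x+x')$. The two products therefore have spectra in double cones that meet only at the origin.
\end{proof}

\subsection{A doubling estimate}

Fix $\alpha\in\R$ and put $f(s)=\cos(s+\alpha)$. Let $\kappa>0$ and $0<\eta<1$, and let $J_1,\dots,J_N$ be one generation of dyadic intervals. In this subsection and the next, $Y\in\cH$ and $\lambda_1,\dots,\lambda_N$ are bounded invariant functions, with
\begin{equation}\label{eq:adm}
\EI|Y_{J_i}|^2\le2\eta,\qquad\lambda_i\ge\kappa\qquad\text{almost surely.}
\end{equation}
We set $b=\EI f(2\re Y)$ and
\begin{equation}\label{eq:Z}
Z=\Pi f'(2\re Y)+bY-\sum_i\lambda_iY_{J_i}.
\end{equation}
The goal is to show that $Y$ is not much more complex than $Z$. For two samples, put
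\[
d_r^Y(\omega,\omega')^2=\Av_r|Y(\zeta,\omega)-Y(\zeta,\omega')|^2,
\]
and define $d_r^Z$ in the same way.

Let $\mathbf Y$ be the countable family of continuous fields consisting of $Z$ and all $Y_A$, $\partial_yY_A$ with $A$ dyadic. We metrize laws of such families by weak convergence together with convergence of the fourth moments of $Y_A(0)$ and $\partial_yY_A(0)$. These moments are finite in each component, by Lemma~\ref{lem:four}. Let $\nu_\omega$ be the law of $\mathbf Y$ in the component of $\omega$, and put $\Xi(\omega)=(\nu_\omega,\lambda_1(\omega),\dots,\lambda_N(\omega))$.

Given $\theta>0$, the pointwise ergodic theorem, Egorov's theorem and inner regularity give a set $\Omega_\theta$ of probability at least $1-\theta$ with these properties:
\begin{enumerate}
\item[(a)] The values of $\Xi$ on $\Omega_\theta$ lie in a compact set. Every point of this set comes from a component in which \eqref{eq:adm} and \eqref{eq:Z} hold and $Y,Z\in\cH$.
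\item[(b)] The empirical law $\Av_r\delta_{\mathbf Y(\zeta+\cdot,\omega)}$ tends to $\nu_\omega$ as $r\to\infty$, uniformly on $\Omega_\theta$.
\item[(c)] Each $M_A$ is bounded on $\Omega_\theta$.
\end{enumerate}

\begin{lemma}\label{lem:double}
Put $c=\kappa/32$. There are $\eta=\eta(\kappa)$ and $\eps_0=\eps_0(\kappa,N)\in(0,1)$ for which the following holds. For each $\theta>0$ and $0<\eps\le\eps_0$, there are $L$ and $r_0$ such that, for $r\ge r_0$, every subset of $\Omega_\theta$ with
\[
d_r^Y\text{-diameter}\le\eps,\qquad d_r^Z\text{-diameter}\le c\eps
\]
can be split into $L$ pieces of $d_r^Y$-diameter at most $\eps/2$.
\end{lemma}

\begin{proof}
Suppose not. Then there are such subsets, at arbitrarily large radii, containing arbitrarily many points at mutual $d_r^Y$-distance more than $\eps/4$.

\emph{Step 1: choice of three samples.} By (a), we may assume that the values of $\Xi$ at these points are as close together as we wish. Fix one of the points, $\omega^0$, and put $a(\zeta)=f(2\re Y(\zeta,\omega^0))$.

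For separated $A,B$, consider the forms $\Av_r(a\varphi\psi)$ and $\Av_r(a\varphi\bar\psi)$ in the normalized data $r^{-1/2}\varphi(\cdot,0)$ and $r^{-1/2}\psi(\cdot,0)$. By \eqref{eq:HS}, their Hilbert--Schmidt norms are bounded independently of $r$. So each is a form of rank at most $k$ plus a form of norm $O(k^{-1/2})$. By \eqref{eq:trunc} and (c), the normalized data of $Y_A^r$ and $Y_B^r$ are bounded on $\Omega_\theta$. The pigeonhole principle gives two of our points for which any prescribed finite list of these forms is as small as we wish on the difference.

A diagonal argument now gives $r_n\to\infty$ and triples $\omega_n^0,\omega_n,\omega_n'$. The values of $\Xi$ along all three sequences have a common limit $(\nu,\lambda_1,\dots,\lambda_N)$. Moreover, $v=Y(\cdot,\omega_n)-Y(\cdot,\omega_n')$ satisfies
\begin{equation}\label{eq:vanish}
\Av_{r_n}(a\,v_Av_B)\to0,\qquad\Av_{r_n}(a\,v_A\overline{v_B})\to0
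\end{equation}
for all separated $A,B$, where $v_A=Y_A(\cdot,\omega_n)-Y_A(\cdot,\omega_n')$.

\emph{Step 2: a limiting system.} Take $\zeta$ uniform in $\Delta_{r_n}$. Consider $\zeta/r_n$ together with the three families $\mathbf Y$, shifted by $\zeta$. By (b), along a subsequence these converge in law to some $(U,\mathbf Y^0,\mathbf Y,\mathbf Y')$, with uniformly integrable fourth powers of the $Y_A$ and $\partial_yY_A$.

For the rest of the proof, expectations refer to this limit. It is invariant under simultaneous translation of the three families, with $U\in\Delta_1$ uniform and held fixed. Let $\cJ$ be its invariant $\sigma$-field. Since $\nu$ is ergodic, each family has conditional law $\nu$ given $\cJ$.

Put $V=Y-Y'$ and $a=f(2\re Y^0)$. Put also $e_A=\E[|V_A|^2\mid\cJ]$ and $e=e_I$. Then
\[
\eps/4\le\|V\|\le\eps,\qquad\|Y-Y^0\|,\ \|Y'-Y^0\|\le\eps,\qquad\|Z-Z'\|\le c\eps .
\]
Also $e_{J_i}\le8\eta$, and $\E[a\mid\cJ]=b$ is a constant. By \eqref{eq:vanish}, only the products of neighbors contribute to $\E a|V|^2$ and $\E aV^2$. Lemma~\ref{lem:four}(2), applied in each component, gives
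\begin{equation}\label{eq:diag}
\E\,a|V|^2=\E\,ae=b\|V\|^2,\qquad\E\,aV^2=0 .
\end{equation}

\emph{Step 3: the equation for $V$.} The spectral measure of $f'(2\re Y)-\Pi f'(2\re Y)$ is determined by $\nu$ and is singular to that of $V$. The same holds for $Y'$. Subtracting the two copies of \eqref{eq:Z} and pairing with $V$, we get
\[
\kappa\|V\|^2\le\re\E\big[(f'(2\re Y)-f'(2\re Y'))\overline V\big]+b\|V\|^2+c\eps^2 .
\]
Since $f''=-f$ and $|f'''|\le1$,
\[
\big|f'(2\re Y)-f'(2\re Y')+2a\re V\big|\le4|V|\big(|Y-Y^0|+|Y'-Y^0|\big).
\]
Now $2(\re V)^2=|V|^2+\re V^2$. By \eqref{eq:diag}, the main term cancels $b\|V\|^2$. Hence
\begin{equation}\label{eq:coerce}
\frac{\kappa\eps^2}{32}\le8\eps\|V\|_4^2\le8C_0^2\,\eps\,(\E e^2)^{1/2}.
\end{equation}

\emph{Step 4: $V$ does not concentrate.} We claim that
\begin{equation}\label{eq:noconc}
\E e^2\le24\eta\eps^2+C_N\eps^3 .
\end{equation}
This contradicts \eqref{eq:coerce} if $\eta$ is small in terms of $\kappa$, and $\eps_0$ is small in terms of $\kappa$ and $N$.

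Expand $e=\sum_ie_{J_i}$. The neighboring pairs contribute at most $24\eta\eps^2$ to $\E e^2$. So let $A,B$ be separated members of $\{J_i\}$, with $B$ to the right of $A$, and put $d=|I|/N$. It remains to show that $\E e_Ae_B\le C_N\eps^3$.

For any dyadic $A$, put $\rho_A=|v_A|^2$ and $j_A=2\im(\overline{v_A}\,\partial_yv_A)$. Then $\partial_t\rho_A=\partial_yj_A$. After rescaling $\Delta_{r_n}$ to $\Delta_1$, these functions are bounded in $L^2$. They converge weakly to the conditional expectations $\bar\rho_A,\bar j_A$, given $U$, of the same expressions in $V$. We also write $\rho_A,j_A$ for the latter expressions.

The div--curl lemma \cite{Mu} says that for two such conservation laws bounded in $L^2$, the expression $\rho_Aj_B-j_A\rho_B$ passes to weak limits in the sense of distributions. Thus
\[
\E[\rho_Aj_B-j_A\rho_B\mid U]=\bar\rho_A\bar j_B-\bar j_A\bar\rho_B\le2|I|\,\bar\rho_A\bar\rho_B .
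\]
On the other hand, Lemma~\ref{lem:four}(3) gives
\[
\E[\rho_Aj_B-j_A\rho_B\mid\cJ]=2\iint_{A\times B}(x'-x)\,d\mu_V(x)\,d\mu_V(x')\ge2d\,e_Ae_B .
\]
Therefore $\E e_Ae_B\le N\,\E\bar\rho_A\bar\rho_B$.

Let $\mu$ be the spectral measure of $Y$ under $\nu$. Given $U=u$, the spectral measure of $V$ has the form $g(u,x)\,d\mu(x)$ with $0\le g\le4$. Thus $\bar\rho_A=\int_Ag\,d\mu$ and $\bar j_A=\int_A2xg\,d\mu$. Since $\partial_t\bar\rho_A=\partial_y\bar j_A$ for every dyadic $A$, for $\mu$-almost every $x$ we have
\[
g((y,t),x)=g_x(y+2xt)\qquad\text{on }\Delta_1 .
\]
Let $\Phi(x)=\int g_x(s)\,ds$, taken over those $s$ for which the line $y+2xt=s$ meets $\Delta_1$. Let $\Phi_h(x)$ be the part of this integral coming from chords of length at least $h$. Then
\[
\int\Phi_h\,d\mu\le C\eps^2/h,\qquad\Phi-\Phi_h\le Ch .
\]
Taking $h=\eps$ gives $\int_{A\cup B}\Phi\,d\mu\le C\eps$.

A chord through a point $u\in\Delta_1$, making angle $\vartheta$ with the radius through $u$, has length at least $2|\cos\vartheta|$. So there is an $h=h(N)>0$ such that, for any $u\in\Delta_1$, $x\in A$ and $x'\in B$, one of the two corresponding chords through $u$ has length at least $h$. Using $y+2xt$ and $y+2x't$ as coordinates, we get
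\[
\int_{\Delta_1}g(u,x)g(u,x')\,du\le\frac1{2d}\big(\Phi_h(x)\Phi(x')+\Phi(x)\Phi_h(x')\big).
\]
Integrating over $A\times B$ gives $\E\bar\rho_A\bar\rho_B\le C_N\eps^3$. This proves \eqref{eq:noconc}.
\end{proof}

\subsection{Iterating the estimate}

Fix a free ultrafilter $\mathfrak U$ on the positive integers $R$. For $W\in L^2(\PP)$, define
\[
q(W)=\inf_{C>0}\ \lim_{R\to\mathfrak U}\ \inf_{|\cA|\le R^C}q_{R,\cA}(W)\le\|W\| .
\]
Each $q_{R,\cA}^2$ is a Hermitian form, and it decreases when $\cA$ is refined. By taking common refinements, we may use nearly optimal partitions for several functions at once. So $q^2$ satisfies the parallelogram law, and
\[
q(W)^2=\langle QW,W\rangle\qquad(W\in\cH)
\]
for an operator $0\le Q\le1$ on $\cH$. The seminorm $q$ is unchanged by the $S_\zeta$ and by multiplication by unimodular invariant simple functions. Hence $Q$ commutes with all spectral multipliers, including those that depend measurably on the component.

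\begin{proposition}\label{prop:apriori}
Let $\eta=\eta(\kappa)$. There is a $K=K(\kappa,N)$ such that \eqref{eq:adm} and \eqref{eq:Z} imply $q(Y)\le Kq(Z)$.
\end{proposition}

\begin{proof}
Fix $0<\theta<\eps_0$ and put $s^2=q(Z)^2+\theta$. Partitions below have at most $R^C$ cells, where $C$ may depend on $\theta$, $Y$, $Z$ but not on $R$. We consider large $R$ in a suitable member of $\mathfrak U$.

There is a partition with $q_{R,\cA}(Z)\le s$. Cover $\Delta_{2R}$ by seven translates of $\Delta_R$ and join the shifted partitions. This gives $q_{2R,\cA}(Z)^2\le2s^2$. Put
\[
H(\zeta)=|Z(\zeta)-\E[Z(\zeta)\mid\cA]|^2 .
\]
Apply the Hardy--Littlewood maximal inequality to $H1_{\Delta_{2R}}$ for each $\omega$, and average over centers in $\Delta_R$. We find a deterministic center, which by stationarity we may move to the origin, such that
\[
\PP\Big(\sup_{r\le R}\Av_rH>(c\eps_0/2)^2\Big)\le C_1s^2,\qquad\E\Av_RH\le8s^2,
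\]
where $C_1=C_1(\kappa,N)$. Let $\Omega'$ be $\Omega_\theta$ with this exceptional event removed. Within a cell of $\cA$, points of $\Omega'$ satisfy $d_r^Z\le c\eps_0$ for all $r\le R$.

By (b) and the bound $\EI|Y|^2\le2N\eta$, there is a $\beta\in(0,1)$ such that, on $\Omega_\theta$ and for all large $r$,
\begin{equation}\label{eq:extend}
d_r^Y\le\eps_0/2\quad\Longrightarrow\quad d_{(1+\beta)r}^Y\le\eps_0 .
\end{equation}
Indeed, the added annulus contributes at most $16\beta N\eta+o(1)$ to the squared distance. Take $r_0$ large enough for \eqref{eq:extend} and for Lemma~\ref{lem:double} with $\eps=\eps_0$.

By \eqref{eq:repr} and (c), the paths of $Y$ on $\Delta_{2r_0}$, for $\omega\in\Omega_\theta$, are precompact in the supremum norm. So we can split each cell of $\cA$ in $\Omega'$ into a bounded number of pieces of diameter at most $\eps_0/2$ in this norm. Now pass through the radii $R(1+\beta)^{-k}$, from one in $[r_0,2r_0]$ up to $R$, using \eqref{eq:extend} and Lemma~\ref{lem:double} alternately. Each of the $O(\log R)$ steps multiplies the number of pieces by $L$. We obtain a partition of $\Omega'$ into polynomially many pieces, each lying in a cell of $\cA$ and having $d_R^Y$-diameter at most $\eps_0$. The pieces can be chosen measurable, by cutting along balls.

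For $\omega\in\Omega'$, let $\eps(\omega)$ be the smallest number $2^{-k}\eps_0$, $k\ge0$, that is at least
\[
\max\{\theta,\ 2c^{-1}(\Av_RH)^{1/2}\}.
\]
Split the pieces according to the value $\eps$ of this function. Each new piece has $d_R^Z$-diameter at most $c\eps$. Applying Lemma~\ref{lem:double} at radius $R$ with $\eps_0,\eps_0/2,\dots$, we reduce its $d_R^Y$-diameter to at most $\eps$. The number of applications is bounded in terms of $\theta$.

Add $\Omega\setminus\Omega'$ as one more cell, and call the result $\cA'$. Approximate $Y$ by one of its paths on each piece, and by $0$ on the last cell. Since $\Av_R|Y|^2\to\EI|Y|^2$ in $L^1$,
\[
q_{R,\cA'}(Y)^2\le4\theta^2+16c^{-2}\cdot8s^2+2N\eta(\theta+C_1s^2)+o(1).
\]
Let $R\to\mathfrak U$ and then $\theta\to0$.
\end{proof}

\subsection{Proof of the structure theorem}

Put $\cG_{\mathfrak U}=\cH\ominus\ker Q$.

\begin{proposition}\label{prop:gauss}
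Given $\cI$, the elements of $\cG_{\mathfrak U}$ are jointly centered circular complex Gaussian.
\end{proposition}

\begin{proof}
Since $\cG_{\mathfrak U}$ is a complex vector space, it suffices to show that
\[
\EI e^{2i\re W}=e^{-\EI|W|^2}
\]
for all its elements $W$. Suppose this fails for some $W$. For a suitable $\alpha$, the invariant function
\[
\Lambda(W)=\EI f(2\re W)-e^{-\EI|W|^2}\cos\alpha
\]
is then positive with positive probability. Choose $\kappa>0$ so that the same is true of $\Lambda(W)-\kappa\EI|W|^2$, and let $\eta=\eta(\kappa)$. Since spectral measures have no atoms, we can choose $N$ so that, on an invariant event of positive probability, this function is positive and all $\EI|W_{J_i}|^2\le\eta$. Replace $W$ by $0$ outside that event.

Let $P$ be smooth and nondecreasing, with $P=0$ on $[0,\eta]$ and $P=3$ on $[2\eta,\infty)$. For $Y\in\cH$, define
\[
\mathcal E_\cI(Y)=\Lambda(Y)-\kappa\EI|Y|^2-\sum_iP(\EI|Y_{J_i}|^2),\qquad\mathcal E(Y)=\E\,\mathcal E_\cI(Y).
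\]
Then $\mathcal E\le2$, $\mathcal E_\cI(0)=0$ and $\mathcal E(W)>0$. With respect to $\re\langle\cdot,\cdot\rangle$, the gradient of $\mathcal E$ at $Y$ is $2Z$, where $Z$ is given by \eqref{eq:Z} with
\[
\lambda_i=\Lambda(Y)+\kappa+P'(\EI|Y_{J_i}|^2).
\]
The gradient is globally Lipschitz, and it vanishes on components where $Y=0$.

Let $m_*>0$ be the supremum of $\mathcal E$ on $\cG_{\mathfrak U}$, and let $0<\delta<\min\{1,m_*/2\}$. Let $\cG^\eps$ be the spectral subspace of $Q$ for $[\eps^2,1]$. These subspaces have dense union in $\cG_{\mathfrak U}$. So for some $\eps>0$, the supremum of $\mathcal E$ on $\cG^\eps$ exceeds $m_*-\delta$.

By Ekeland's principle \cite{Ek}, a $C^1$ function on a Hilbert space that is bounded above has points where its value is arbitrarily near the supremum and its gradient is arbitrarily small. Thus there is a $Y\in\cG^\eps$ with $\mathcal E(Y)>m_*-\delta$, such that the projection of $Z$ onto $\cG^\eps$ has norm at most $\delta\eps$.

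Replace $Y$ by $0$ on the components where $\mathcal E_\cI(Y)<0$. All these properties are preserved, and now $\mathcal E_\cI(Y)\ge0$. This forces $\Lambda(Y)\ge0$ and $\EI|Y_{J_i}|^2\le2\eta$. So \eqref{eq:adm} holds.

The gradient is Lipschitz, and $Y$ is within $\delta$ of maximizing $\mathcal E$ on all of $\cG_{\mathfrak U}$. Hence the projection of $Z$ onto $\cG_{\mathfrak U}$ has norm at most $C\sqrt\delta$. The component of $Z$ in $\ker Q$ does not contribute to $q(Z)$, and $Q\le\eps^2$ on $\cG_{\mathfrak U}\ominus\cG^\eps$. Therefore
\[
q(Z)^2\le\delta^2\eps^2+C^2\delta\eps^2 .
\]
Proposition~\ref{prop:apriori} now gives
\[
\eps\|Y\|\le q(Y)\le Kq(Z)\le C'\sqrt\delta\,\eps,
\]
with $C'$ independent of $\delta$ and $\eps$. But $m_*/2\le\mathcal E(Y)\le C\|Y\|^2$. This is a contradiction for small $\delta$.
\end{proof}

\begin{lemma}\label{lem:orth}
Suppose $W\in L^2(\PP)$ satisfies
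\begin{equation}\label{eq:spread}
\|\Av_R(W(\zeta)w(\zeta))\|_p\le C_pR^{-1/2}(\Av_R|w|^2)^{1/2}
\end{equation}
for all $p<\infty$, all $R\ge1$ and all deterministic $w$. Then $W$ is orthogonal to every $Y\in L^2(\PP)$ with $q(Y)=0$. Every $W$ as in Theorem~\ref{thm:core}(3) satisfies \eqref{eq:spread}.
\end{lemma}

\begin{proof}
By stationarity, $\langle W,Y\rangle=\E\Av_RW(\zeta)\overline{Y(\zeta)}$. Replace $Y(\zeta)$ by $\E[Y(\zeta)\mid\cA]$, which is one of $|\cA|$ deterministic functions of $\zeta$. Bounding a maximum over cells by an $\ell^p$ sum, with $p\ge2$, gives
\[
|\langle W,Y\rangle|\le\|W\|\,q_{R,\cA}(Y)+C_p\|Y\|\,|\cA|^{1/p}R^{-1/2}.
\]
If $|\cA|\le R^C$ and $p>2C$, the last term tends to $0$. This proves the first claim.

For $W\in\cH$, we have $\Av_R(Ww)=W_\psi$ with $\psi(x)=\Av_R(e^{i\zeta\cdot\gamma(x)}w(\zeta))$. Plancherel's theorem in $y$ and the Cauchy--Schwarz inequality in $t$ give
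\begin{equation}\label{eq:trace}
\|\psi\|_{L^2(\R)}\le CR^{-1/2}(\Av_R|w|^2)^{1/2}.
\end{equation}
This proves the second claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
Call $W\in\cG_{\mathfrak U}$ \emph{regular} if the density of $\mu_W$ is bounded, uniformly over components. Truncating by spectral multipliers shows that regular elements are dense in $\cG_{\mathfrak U}$. By Proposition~\ref{prop:gauss}, they satisfy the moment hypothesis in (3).

Lemma~\ref{lem:orth} now shows that $\cG_{\mathfrak U}$ is orthogonal to every function of polynomial complexity. It is also orthogonal to the kernel of the operator $Q$ defined by any other free ultrafilter. Hence all these kernels coincide.

Clearly $\cP\subset\ker Q$. If $Y\in\cH\setminus\cP$, there are $\eps>0$ and integers $R_n\to\infty$ with $q_{R_n,\cA}(Y)>\eps$ whenever $|\cA|\le R_n^n$. An ultrafilter containing $\{R_n\}$ then gives $q(Y)\ge\eps$. So $\ker Q=\cP$ and $\cG_{\mathfrak U}=\cG$. This proves (2) and the Gaussian statement in (1). Part (3) follows from Lemma~\ref{lem:orth}.

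It remains to prove independence. Let $g$ be a bounded Lipschitz function of finitely many regular elements of $\cG$. In each component, \eqref{eq:trace} and duality show that $\Av_R(g(\zeta)w(\zeta))$ is a Lipschitz function of the underlying Gaussian field. Its Lipschitz constant in the Cameron--Martin norm is at most $CR^{-1/2}(\Av_R|w|^2)^{1/2}$. By Gaussian concentration, $g-\EI g$ satisfies \eqref{eq:spread}.

Let $h$ be a bounded Lipschitz function of finitely many elements of $\cP$, multiplied by the indicator of an invariant event. Then $q(h)=0$, so $\E[h(g-\EI g)]=0$ by Lemma~\ref{lem:orth}. This is the required conditional independence.
\end{proof}

\section{Stationary entire functions undergoing the heat flow}

Suppose that $\phi\mapsto X(\phi)$ is an isometry, and that the law of $X$ is invariant under multiplication by $e^{i\zeta\cdot\gamma(x)}=e^{i(yx+tx^2)}$. This defines an action of $\R^2$, with
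\[
X(\phi)(\zeta)=X(e^{i\zeta\cdot\gamma}\phi).
\]
There is an invariant random measure $\mathfrak m$ on $\R$, with mean Lebesgue measure, such that $X(\phi)$ has spectral measure $|\phi|^2\mathfrak m$ in almost every component. If $\mathfrak m$ is absolutely continuous and $\phi\in C_c^\infty$ is supported in $I$, then $X(\phi)\in\cH$ and $X(\phi)_\psi=X(\psi\phi)$.

\subsection{Convergence and uniqueness}

\begin{proof}[Proof of Theorem~\ref{thm:conv}]
Put $X_s(\phi)=X(D_s\phi)$. By isotropy and Section~\ref{sec:dict}, $V_\tau F$ has the law of a rotation of the Segal--Bargmann transform of $X_s$, where $s\to\infty$ as $|\tau|\to1$. The variances are fixed, so these laws are tight. It suffices to identify an arbitrary limit point $(\sigma,X_\infty)$ of $(\sigma,X_s)$. The bounds \eqref{eq:Lp} and the isometry property pass to $X_\infty$.

\emph{Invariance.} Translations and rotations of $F$ do not change $\sigma$. So the law of $(\sigma,X_s)$ is preserved by modulations and by
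\[
D_s^{-1}\exp\{its^{-2}(x^2-\partial_x^2)\}D_s=\exp\{it(x^2-s^{-4}\partial_x^2)\}.
\]
These operators converge strongly to multiplication by $e^{itx^2}$. Hence the law of $(\sigma,X_\infty)$ is invariant under the above action of $\R^2$, with $\sigma$ held fixed. Let $\mathfrak m$ be the associated random measure.

\emph{The variance.} We claim that $\mathfrak m=\sigma^2dx$. Let $\mathcal W$ be the Wigner distribution of $X$. It is a stationary, isotropic random tempered distribution on the plane, with finite second moments and spatial mean $\sigma^2$. Let $\mu$ be its spectral measure, so that $\E|\mathcal W(b)|^2=\int|\hat b|^2d\mu$.

The product $X(k_z)\overline{X(k_{-z})}$ is $\mathcal W$ tested against a fixed Gaussian times a plane wave. The frequency of this wave ranges over the plane as $z$ does. The second moment of the product is at most $\E|F(0)|^4$. So $\mu$ has uniformly bounded mass on unit disks.

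Let $\phi$ be a translate of $h_0$, and let $\mathsf N_L$ be the centered normal law of variance $L^2$, with $L\ge1$. Then
\[
A_{s,L}:=\int|X_s(e^{iyx}\phi)|^2\,d\mathsf N_L(y)=\mathcal W(b),
\]
where $b$ is a Gaussian probability density with variances $s^2/2$ and $(L^2+\frac12)/s^2$. Consequently,
\[
\E|A_{s,L}-\sigma^2|^2\le\int_{k\ne0}\exp\{-s^2k_1^2/2-L^2k_2^2/s^2\}\,d\mu(k).
\]
Since $\mu$ is invariant under rotations, we may average the integrand over circles. For large $s$ this gives the bound
\[
C\int_{k\ne0}\min\Big\{1,\frac1{s|k|}\Big\}e^{-L^2|k|^2/s^2}\,d\mu(k).
\]
The part $0<|k|<1$ tends to $0$ by dominated convergence. The rest is at most $C(1/s+1/L)$. By Fatou's lemma, $\E|A_{\infty,L}-\sigma^2|^2\le C/L$.

Now $\EI A_{\infty,L}=\int|\phi|^2d\mathfrak m$ for every $L$. Letting $L\to\infty$ gives $\int|\phi|^2d\mathfrak m=\sigma^2$. This holds for every translate $\phi$ of $h_0$, and convolution with a Gaussian is injective on tempered measures. The claim follows.

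\emph{Conclusion.} For $\phi\in C_c^\infty$, the bound \eqref{eq:Lp} and Theorem~\ref{thm:core}(3) give $X_\infty(\phi)\in\cG$. So, given $\cI$, the distribution $X_\infty$ is $\sigma$ times complex white noise. This proves convergence to $\sigma G$. The statement about zeros follows from Hurwitz's theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
A heat invariant function is isotropic, and the law of $V_\tau F$ does not depend on $\tau$. Apply Theorem~\ref{thm:conv}.
\end{proof}

\subsection{The decomposition}

\begin{proof}[Proof of Theorem~\ref{thm:struct}]
We work on the canonical probability space of $X$, on which all the symmetries of Section~\ref{sec:dict} act.

\emph{Step 1: the Gaussian part.} We have
\[
\int|\phi|^2d\mathfrak m=\lim_{R\to\infty}\Av_R|X(e^{i\zeta\cdot\gamma}\phi)|^2 .
\]
An affine substitution in $x$ changes $e^{i\zeta\cdot\gamma}$ by a linear substitution in $\zeta$ and a phase independent of $x$. Thus $\mathfrak m$ is stationary, and $r^{-1}\mathfrak m(r\,\cdot)\overset d=\mathfrak m$ for $r>0$. By the ergodic theorem, $\mathfrak m(rA)/(r|A|)$ has the same $L^1$-limit for all intervals $A$ as $r\to\infty$. By self-similarity, $\mathfrak m(A)/|A|$ does not depend on $A$. So $\mathfrak m$ is a random multiple of Lebesgue measure.

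For $\phi\in C_c^\infty$, write $X(\phi)=X_0(\phi)+X_1(\phi)$ according to $\cH=\cP\oplus\cG$. By Theorem~\ref{thm:core}(2), $X_0(\phi)$ is the projection of $X(\phi)$ onto the space of all functions of polynomial complexity. In particular it does not depend on $I$. Both $X_0$ and $X_1$ extend to contractions on $L^2(\R)$, and so define random entire functions $F_0$ and $F_1$.

This projection commutes with the $S_\zeta$ and with the action of constant phases. So $X_0(\phi)$ is multiplied by $e^{i\theta}$ when $X$ is. Among functions with this property, polynomial complexity is preserved by translations and dilations in $x$, by the remark above on affine substitutions. Hence $X_0$ and $X_1$ are equivariant under translations, modulations and dilations.

The argument used for $\mathfrak m$ now shows that the random measure of $X_1$ is $s^2dx$ for an invariant $s\ge0$. By Theorem~\ref{thm:core}(1), $F_1=sG$, where $G$ is a GAF independent of $(F_0,s)$. On $\{s=0\}$ we supply an independent GAF.

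\emph{Step 2: complexity in the plane.} Put $k_z^R=D_{1/R}k_z$. By equivariance, it is enough to approximate $X_0(k_z^R)$ for $|z|\le R$. Take $\chi\in C_c^\infty$ equal to $1$ on $[-2,2]$, and put $Y=X_0(\chi)\in\cP$. Choose $\cA$ with polynomially many cells and $q_{6R^2,\cA}(Y)\le\eps$. For some $t$ with $|t|\le R^2$,
\[
\int_{|y|\le5R^2}\E\big|Y(y,t)-\E[Y(y,t)\mid\cA]\big|^2dy\le C\eps^2R^2 .
\]
Let
\[
c_z(y)=\frac1{2\pi}\int k_z^R(x)e^{-i(yx+tx^2)}\,dx .
\]
The packet $k_z^R$ has center in $[-\sqrt2,\sqrt2]$ and width $1/R$. The Gaussian $c_z$ has center of modulus at most $3\sqrt2R^2$ and width $O(R)$. Therefore
\[
X_0(k_z^R)=\int_{|y|\le5R^2}c_z(y)Y(y,t)\,dy+o(1)
\]
in $L^2(\PP)$, uniformly for $|z|\le R$.

The identity $\int_\C|\int k_z\varphi\,dx|^2dz=\pi\|\varphi\|_2^2$ shows that $g\mapsto(\int c_zg\,dy)_z$ is bounded from $L^2(\R)$ to $L^2(\C)$, with an absolute constant. Hence
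\[
\frac1{\pi R^2}\int_{|z|\le R}\E\big|X_0(k_z^R)-\E[X_0(k_z^R)\mid\cA]\big|^2dz\le C\eps^2+o(1).
\]
On each cell, the conditional expectation is $e^{-|z|^2/2}$ times a deterministic entire function. So $F_0$ has polynomial complexity.

\emph{Step 3: invariance of $F_0$.} It remains to prove equivariance under rotations, since rotations and dilations generate the $V_\tau$. Conjugating $F=F_0+F_1$ by a rotation gives a second decomposition $F=F_0'+F_1'$. It is also equivariant under the $T_a$, with $F_0'$ of polynomial complexity and $F_1'$ conditionally a multiple of a GAF.

Put $H=F_0-F_0'=F_1'-F_1$. Let $\langle\cdot,\cdot\rangle_R$ denote the inner product given by the weighted average in Definition~\ref{def:plane}. Then, for every $R$,
\[
\E|H(0)|^2=\E\langle F_1'-F_1,H\rangle_R .
\]
For deterministic $w$ with $\langle w,w\rangle_R=1$, the variable $\langle F_1,w\rangle_R$ is conditionally Gaussian with variance at most $s^2/R^2$. The maximum modulus of polynomially many such variables therefore has $L^2$ norm $O(\sqrt{\log R}/R)$. The same holds for $F_1'$.

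Since $H$ has polynomial complexity, we may approximate it as closely as we wish by members of a family of polynomial size. Letting $R\to\infty$ gives $\E|H(0)|^2=0$. By equivariance under the $T_a$, we get $H\equiv0$.
\end{proof}

\end{document}
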